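# A short proof of a motivic conjecture of Milne

Claude

*Autonomous unpublished manuscript*

**ABSTRACT.** Let $D$ be a $p$-divisible group over the Witt ring $W$ of an algebraically closed field of characteristic $p$. Vasiu proved, with a restriction when $p=2$, that the Dieudonné module of $D$ is isomorphic to $H^1(D)\otimes_{\mathbb Z_p}W$ compatibly with an arbitrary family of crystalline tensors. We give a short proof of this theorem in its full generality. We deform the period matrix of $D$ to a matrix whose Witt coordinates are integral over a polynomial ring in one variable, and then we set the variable equal to zero. This also gives the $\mathbb Z_p$-form of the theorem.

## 1. Introduction

Fix a prime $p$ and an algebraically closed field $k$ of characteristic $p$. Write $W:=W(k)$ and $K:=W[\frac1p]$, and let $\sigma$ be their Frobenius automorphism. For a finite free module $L$ over a ring, put
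$$\mathcal T(L):=\bigoplus_{r,s\ge 0}L^{\otimes r}\otimes L^{*\otimes s}.$$
An isomorphism $g$ with source $L$ takes a tensor $t\in\mathcal T(L)$ to a tensor $g(t)$. An endomorphism $X$ of $L$ acts on $\mathcal T(L)$ as a derivation, written $t\mapsto X\cdot t$.

**1.1. On $p$-divisible groups with tensors.** Let $D$ be a $p$-divisible group over $W$ of height $h$ and dimension $d$, with Cartier dual $D^{\mathrm t}$. Let $H^1(D)$ be the $\mathbb Z_p$-dual of its Tate module, and let $(M,F^1,\phi)$ be its contravariant filtered Dieudonné module. So $M$ is free of rank $h$, the submodule $F^1$ is a direct summand of rank $d$, and $\phi(M+\frac1pF^1)=M$. The filtration extends to $\mathcal T(M)$, and $\phi$ extends to $\mathcal T(M)[\frac1p]$.

By a *Tate tensor* we mean an element of $F^0(\mathcal T(M))[\frac1p]$ fixed by $\phi$. Let $(t_\alpha)_{\alpha\in\mathcal J}$ be any family of Tate tensors. Let $v_\alpha\in\mathcal T(H^1(D))[\frac1p]$ be the image of $t_\alpha$ under Fontaine's comparison isomorphism (see 2.2).

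For a projector $E$ of $M$ onto $F^1$ we consider the cocharacter
$$\mu(x):=1-E+xE.$$
The map $\sigma_E:=\phi\mu(p)^{-1}$ is a $\sigma$-linear automorphism of $M$. Its fixed points form a $\mathbb Z_p$-structure $M_E$ of $M$.

**1.1.1. Definitions.** **(a)** The group $D$ has *property (EC)* if $D=D_1\oplus D_2$ with $D_1$ and $D_2^{\mathrm t}$ connected.

**(b)** A projector $E$ of $M$ onto $F^1$ is *good* if $E\cdot t=0$ for every Tate tensor $t$. Equivalently, $\mu$ fixes every Tate tensor.

**1.2. Main Theorem.** *Assume that $p>2$ or that $D$ has property (EC). Then there is a $W$-linear isomorphism*
$$\rho:M\xrightarrow{\ \sim\ }H^1(D)\otimes_{\mathbb Z_p}W$$
*with $\rho(t_\alpha)=v_\alpha$ for all $\alpha\in\mathcal J$. Moreover, good projectors exist, and for each good projector $E$ one can choose $\rho$ so that $\rho(M_E)=H^1(D)$.*

The following consequence is immediate.

**1.3. Corollary.** *Keep the hypothesis of 1.2. Let $G\subseteq \mathrm{GL}_M$ and $G^{\text{ét}}\subseteq\mathrm{GL}_{H^1(D)}$ be the schematic closures of the generic stabilizers of $(t_\alpha)$ and $(v_\alpha)$. Then $G\cong G^{\text{ét}}_W$. For $n\in\mathbb Z$, we have $t_\alpha\in p^n\mathcal T(M)$ if and only if $v_\alpha\in p^n\mathcal T(H^1(D))$.*

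**1.4. On literature and motivation.** Milne conjectured the existence of $\rho$ for Hodge cycles on abelian schemes with reductive stabilizer. The first assertion of 1.2 is Vasiu's theorem [Va, Main Thm. 1.2]. The second contains [Va, Cor. 4.5], where $E$ comes from Wintenberger's canonical splitting [Wi]. Vasiu constructs global deformations of $D$ from moduli spaces of connections. He uses them, together with [Wi], to reduce to the case of a torus, and then reduces that case to Lubin–Tate groups.

Faltings [Fa] had proved the integrality statement of 1.3 for tensors of small degree. Kisin [Ki, Cor. (1.4.3)] treats reductive $G^{\text{ét}}$ by means of Breuil–Kisin modules and an extension theorem for torsors. That extension theorem was later proved for parahoric groups [KP], [An]. This method does not cover arbitrary families of tensors, whose stabilizers need not even be smooth.

The work closest to ours is Dorat's [Do], which assumes $p$ odd. Following Wach [Wa], he replaces $p$ by a cyclotomic deformation of $p$ in the Frobenius of a Fontaine–Laffaille module. He then uses [Wi] to make this a tensor functor to $(\varphi,\Gamma)$-modules. For weights in $[0,\frac{p-2}2]$ he deduces a lattice-preserving comparison over the large field $\widehat{\mathcal E}_{nr}$, and a result over $W$ for smooth groups [Do, Thms. 2 and 3]. For Wach modules of $p$-divisible groups, see also [CL].

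Our equation (4) is that of Wach and Dorat, up to the choice of the deformation of $p$. Solving such equations by successive approximation from a quotient of $A_{\rm cris}$ goes back to Fontaine and Wach. The integral quotients in 2.3 are special cases of [Fo, Sect. 5]. The count of lengths in 2.4.1 is the standard proof of strictness in [FL] and [Wi]. To our knowledge, the following points are new.

**(i)** The splitting needed here follows directly from strictness, so Wintenberger's theorem is not used (2.4.1).

**(ii)** A congruence modulo $\xi^2$ with the period matrix matches all tensors at once. No Galois or $\Gamma$-action is needed, and after a first order correction the argument includes $p=2$ (3.2 and 3.3).

**(iii)** One specialization descends the isomorphism to $\mathbb Z_p$, with no use of torsors or smoothness (4.1).

Nothing proved in [Va] or [Do] is used. Nor do we use any deformation theory of $p$-divisible groups, or any classification of $p$-divisible groups or of Galois lattices. From $p$-adic Hodge theory we need only the basic properties of the period rings and of the period map listed in 2.2.

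**1.5. On contents.** Section 2 recalls the period map and proves four elementary lemmas. The period matrix $P$ satisfies $\varphi(P)=PU\mu(p)$, where $U$ is the matrix of $\sigma_E$. In Section 3 we deform $P$ to a solution $Q$ of
$$\varphi(Q)=QU\mu\bigl(1+[\epsilon]+\cdots+[\epsilon]^{p-1}\bigr)$$
that has the same effect as $P$ on Tate tensors. In Section 4 we obtain $\rho$ from $Q$ by setting $\epsilon=0$. For odd $p$, Subsection 3.3 can be skipped.

## 2. Preliminaries

**2.1. Conventions and notations.** We write $\mathrm{Mat}_h(S)$ for the $h\times h$ matrices over a ring $S$, and $X^\top$ for the transpose of $X$. Ring homomorphisms act on matrices and on coordinates entry by entry.

We use two standard consequences of $k=\bar k$. If $f$ is a $\sigma$-linear endomorphism of a finite free $W$-module, then $f-1$ is onto. If $u\in W^\times$, then $\sigma(w)=uw$ for some $w\in W^\times$.

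**2.2. Fontaine comparison theory.** See [Fo] for the following rings. Let $C$ be the completion of an algebraic closure of $K$. The ring $O^\flat:=\varprojlim_{x\mapsto x^p}O_C/p$ is a perfect valuation ring of rank one. It contains $k$ and has residue field $k$. Let $C^\flat$ be its field of fractions. Let $\epsilon\in O^\flat$ be given by a generator of $\mathbb Z_p(1)$; then $\epsilon-1$ is a non-zero non-unit.

Let $A:=W(O^\flat)$, with Frobenius $\varphi$, and put
$$\pi:=[\epsilon]-1,\qquad \xi:=\pi/\varphi^{-1}(\pi),\qquad \eta:=\varphi(\xi)=1+[\epsilon]+\cdots+[\epsilon]^{p-1}.$$
Thus $\varphi(\pi)=\eta\pi$ and $\eta\equiv p \bmod \pi$. The ring $A$ is local and $(p,\pi)$-adically complete, and $\xi$ generates the kernel of $\theta:A\to O_C$. As $\pi$ is non-zero in the domain $A/p$, each $A/\pi^n$ is $p$-torsion free and $p$-adically complete. The field $W(C^\flat)[\frac1p]$ contains $A$, and its $\varphi$-invariants are $\mathbb Q_p$.

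The ring $A_{\rm cris}$ is the $p$-adic completion of $A^0:=\sum_{n\ge0}A\,\xi^n/n!\subseteq A[\frac1p]$. It embeds in the $\xi$-adic completion $B_{\rm dR}^+$ of $A[\frac1p]$. The latter is a discrete valuation ring in which $\xi$, $\pi$, and $\beta:=\log[\epsilon]\in A_{\rm cris}$ are uniformizers.

An element of the Tate module is a homomorphism $\mathbb Q_p/\mathbb Z_p\to D$ over $O_C$. Evaluating Dieudonné crystals on $A_{\rm cris}$ turns it into a linear form on $M\otimes_WA_{\rm cris}$. These forms define the period map
$$i_D:M\otimes_WA_{\rm cris}\to H^1(D)\otimes_{\mathbb Z_p}A_{\rm cris}.$$
It has the following properties for every $p$ (see [Fa, Sects. 6 and 8]).

**(i)** It is functorial in $D$, it takes $\phi\otimes\varphi$ to $1\otimes\varphi$, and it maps $F^1$ into $H^1(D)\otimes\mathrm{Ker}(\theta)$.

**(ii)** It is an isomorphism if $D$ is étale.

**(iii)** The filtered Dieudonné module of $D^{\mathrm t}$ is $(M^*,(F^1)^\perp,p\phi)$. There is a perfect pairing $H^1(D)\times H^1(D^{\mathrm t})\to\mathbb Z_p$ such that $\langle i_D(m),i_{D^{\mathrm t}}(m^*)\rangle=\beta\, m^*(m)$ for $m\in M$ and $m^*\in M^*$.

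Properties (i) and (ii) come straight from the construction. Property (iii) combines the duality of Dieudonné crystals [BBM, Sect. 5.3] with the fact that the period of $\mu_{p^\infty}$ is $\pm\beta$ [BM, Cor. 2.2.4].

By (iii), $i_D[\frac1\beta]$ is an isomorphism. It takes Tate tensors into $\mathcal T(H^1(D))[\frac1p]$, and $v_\alpha$ is by definition the image of $t_\alpha$.

**2.3. Periods modulo $\pi^2$.** Put $\bar A:=A/\pi^2$ and $B:=\bar A[\frac1p]$. The Frobenius acts on $B$, and $B/\xi^2=B_{\rm dR}^+/\xi^2$.

**2.3.1. Lemma.** *The map $A\to B$ extends to a ring homomorphism $A_{\rm cris}\to B$ which takes $\beta$ to $\pi$ and is compatible with $\varphi$ and with the maps to $B_{\rm dR}^+/\xi^2$. Its image lies in $\bar A+\pi B$, and it lies in $\bar A$ if $p>2$.*

*Proof:* With $\pi_1:=\varphi^{-1}(\pi)$ we have $\xi\pi_1=\pi$ and
$$\xi=p+\tbinom p2\pi_1+\cdots+\pi_1^{p-1}.$$
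Thus $\xi^2-p\xi\in\pi A$, and squaring gives $\xi^4=2p\xi^3-p^2\xi^2$ in $\bar A$. By induction, $\xi^n\in p^{n-3}\bar A$ for $n\ge2$. As $v_p(n!)\le\frac{n-1}{p-1}$ for $n\geq 1$, the natural map $A^0\to B$ takes values in the $p$-adically complete group $p^{-2}\bar A$.

So this map extends by continuity to $A_{\rm cris}$, with the stated compatibilities. Every term of the series $\log(1+\pi)$ except the first maps to $0$.

As $A_{\rm cris}=A^0+p^2A_{\rm cris}$, it suffices to check the last assertions on the elements $\xi^n/n!$ with $n\ge 2$. Modulo $\pi B$ such an element equals $(p^{n-1}/n!)\xi$, which lies in $\bar A$. If $p>2$, then $\xi\in pA+\pi_1^2A$, so $\xi^3\in p\xi^2\bar A$. Hence $\xi^n\in p^{n-2}\bar A$, while $v_p(n!)\le n-2$. $\square$

**2.4. Good projectors.** Let $\mathfrak g\subseteq\mathrm{End}(M)$ be the $W$-module of endomorphisms that annihilate all Tate tensors.

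**2.4.1. Lemma.** *A good projector exists.*

*Proof:* For reasons of dimension, $\mathfrak g$ is the annihilator of finitely many Tate tensors $t_1,\dots,t_r$. We can assume that they lie in $\mathcal T(M)$. Consider
$$\delta:\mathrm{End}(M)\to L,\qquad X\mapsto(X\cdot t_1,\dots,X\cdot t_r),$$
where $L$ is a suitable finite direct sum of tensor products of copies of $M$ and $M^*$. The map $\delta$ respects the filtrations and $\phi$.

Let $E_0$ be any projector of $M$ onto $F^1$. It gives a grading $L=\bigoplus L_j$, where $E_0$ acts on $L_j$ as $j$ and $F^iL=\bigoplus_{j\ge i}L_j$. As the $t_l$ lie in $F^0$, we have $\delta(E_0)\in F^1L$. We claim that
$$\delta(E_0)\in\delta(F^1\mathrm{End}(M)).\tag{1}$$

Choose $a<0<b$ such that the degrees of $L$ and of $\mathrm{End}(M)$ lie in $[a,b]$. Consider the sequence
$$\bigoplus_{a<i\le b}F^iL\xrightarrow{\ u\ }\bigoplus_{a\le i\le b}F^iL\xrightarrow{\ \sum p^{-i}\phi\ }L\to0,$$
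where $u$ sends $x\in F^iL$ to $x$ in position $i-1$ and $-px$ in position $i$. It is exact. Indeed, the cokernel of $u$ is the direct sum over $j$ of the copy of $L_j$ in position $j$, and $\bigoplus_j p^{-j}\phi|_{L_j}$ is the bijection of $L$ induced by $\sigma_{E_0}$. The same holds for $\mathrm{End}(M)$.

Fix $n\ge 1$ and put $\bar L^i:=F^iL/(\delta(F^i\mathrm{End}(M))+p^nF^iL)$. Passing to cokernels gives an exact sequence
$$\bigoplus_{a<i\le b}\bar L^i\xrightarrow{\ \bar u\ }\bigoplus_{a\le i\le b}\bar L^i\to\bar L^a\to0.$$
A count of lengths shows that $\bar u$ is injective. It follows that each map $\bar L^i\to\bar L^{i-1}$ is injective: otherwise its kernel would contain a non-zero element killed by $p$, and hence by $\bar u$.

The class of $\delta(E_0)$ vanishes in $\bar L^a$, so it vanishes in $\bar L^1$. As this holds for all $n$, we get (1).

Write $\delta(E_0)=\delta(X)$ with $X\in F^1\mathrm{End}(M)$, that is, with $X(M)\subseteq F^1$ and $X(F^1)=0$. Then $E:=E_0-X$ is a projector onto $F^1$, and it lies in $\mathrm{Ker}(\delta)=\mathfrak g$. $\square$

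**2.4.2. Lemma.** *If $E$ is good, then there is $N\in\frac{p-1}2\,\mathfrak g$ such that*
$$p\phi(N)=N+\tfrac{p-1}{2}\,\phi(E).\tag{2}$$

*Proof:* The space $\mathfrak g[\frac1p]$ is stable under $\phi$, and $\mathrm{End}(M)$ is stable under $p\phi$. So $p\phi$ is a $\sigma$-linear endomorphism of $\mathfrak g$, and $p\phi-1$ is onto $\mathfrak g$. It remains to note that $\phi(E)=\sigma_EE\sigma_E^{-1}$ is integral, and so lies in $\mathfrak g$. $\square$

**2.5. Artin–Schreier equations.** Let $R$ be the integral closure of $k[\epsilon]$ in $C^\flat$. It is a perfect ring, so $W(R)\cap pW(C^\flat)=pW(R)$.

**2.5.1. Lemma.** *Let $\Lambda\in\mathrm{Mat}_h(W(R))$. If a row vector $x\in W(C^\flat)^h$ satisfies $\varphi(x)-x\Lambda\in W(R)^h$, then $x\in W(R)^h$.*

*Proof:* Let $x_1,\dots,x_h\in C^\flat$ be the entries of $x$ modulo $p$. Each $x_j^p$ lies in $R+\sum_iRx_i$. Thus the ring $R[x_1,\dots,x_h]$ is spanned over $R$ by the monomials with all exponents less than $p$. It is therefore finite over $R$, and so all $x_j$ lie in $R$.

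Write $x=([x_1],\dots,[x_h])+px'$. Then $x'$ satisfies the same hypothesis as $x$. Repeating the argument shows that all Teichmüller coefficients of $x$ lie in $R$. $\square$

## 3. Deforming the period matrix

In 3.2 we construct the matrix $Q$ for every $D$ and every $p$. Property (EC) enters only in 3.3, where it rules out denominators for $p=2$.

**3.1. Notations.** Fix a good projector $E$ and an element $N$ as in Lemma 2.4.2. Choose a basis of $H^1(D)$, and a basis of $M$ in which $E$ is diagonal.

If $p=2$ and $D=D_1\oplus D_2$ as in (EC), we take both bases adapted to this decomposition. This is possible because the corresponding projectors of $M$ are Tate tensors, and so commute with $E$.

Let $U\in\mathrm{GL}_h(W)$ be the matrix of $\sigma_E$. In coordinates, $\phi(x)=U\mu(p)\sigma(x)$. Let $P$ be the matrix of $i_D$, and let $P^*$ be the transpose of the matrix of $i_{D^{\mathrm t}}$ in the dual bases. By 2.2, these matrices have entries in $A_{\rm cris}$ and satisfy
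$$\varphi(P)=PU\mu(p),\qquad\theta(P)E=0,\qquad P^*P=\beta.\tag{3}$$
We also view $P$ and $P^*$ as matrices over $B$, through Lemma 2.3.1.

**3.2. Basic Theorem.** *There are matrices $Q,Q^*\in\mathrm{Mat}_h(A[\frac1p])$ with the following properties.*

**(a)** *We have $Q^*Q=\pi$ and*
$$\varphi(Q)=QU\mu(\eta).\tag{4}$$

**(b)** *Over $B/\pi$ we have $Q=P$ and $Q^*=P^*$.*

**(c)** *We have $\det Q=c\pi^d$ with $c\in K^\times$.*

**(d)** *If $p>2$, then $Q$ and $Q^*$ have entries in $A$.*

**(e)** *For every Tate tensor $t$, the tensor $Q(t)$ has coordinates in $\mathbb Q_p$ and equals $P(t)$.*

*Proof:* Put $S:=A$ if $p>2$, and $S:=A[\frac12]$ if $p=2$. In both cases $S/\pi^2$ is a subring of $B$ that contains the entries of $P$, $P^*$, and $N$.

*Step 1: a solution modulo $\pi^2$.* In $B$ we have $\varphi(\pi)=p\pi$ and $\eta=p(1+\frac{p-1}2\pi)$. So $\mu(\eta)=\mu(p)(1+\frac{p-1}2\pi E)$, and this matrix is invertible over $B$. For $P_1:=P(1+\pi N)$ we compute
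$$\varphi(P_1)=P\bigl(1+\pi\,p\phi(N)\bigr)U\mu(p),$$
$$P_1U\mu(\eta)=P\bigl(1+\pi N+\tfrac{p-1}2\pi\,\phi(E)\bigr)U\mu(p).$$
By (2) the two are equal. Thus $P_1$ solves (4) over $B$.

*Step 2: the matrix $Q$.* Lift $P_1$ to $Q_0\in\mathrm{Mat}_h(S)$. As $\theta(Q_0)E=\theta(P)E=0$, we can write $Q_0=X\mu(\xi)$ with $X\in\mathrm{Mat}_h(S)$. Put $Q_1:=\varphi(X)U^{-1}$, so that $\varphi(Q_0)=Q_1U\mu(\eta)$. By Step 1, $Q_1=Q_0$ over $B$. Hence $Q_1=Q_0+\pi^2Z$ with $Z\in\mathrm{Mat}_h(S)$.

The matrix $V:=\eta\mu(\eta)^{-1}U^{-1}$ has entries in $A$. As $\varphi(\pi^2)=\eta^2\pi^2$, the matrix $Q:=Q_0+\pi^2Y$ solves (4) exactly when
$$Y=Z+\eta\,\varphi(Y)V.$$
The additive operator $\Psi:Y\mapsto\eta\varphi(Y)V$ maps $(p,\pi)^n\mathrm{Mat}_h(A)$ into $(p,\pi)^{n+1}\mathrm{Mat}_h(A)$. So, after clearing the denominator of $Z$ if $p=2$, the series $Y:=\sum_{n\ge0}\Psi^n(Z)$ converges to a solution in $\mathrm{Mat}_h(S)$. We obtain a solution $Q\in\mathrm{Mat}_h(S)$ of (4) which lifts $P_1$.

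*Step 3: the matrix $Q^*$.* Lift $P^*$ to $Q_0^*\in\mathrm{Mat}_h(S)$. Over $B$ we have $Q_0^*Q=\beta(1+\pi N)=\pi$. Thus
$$Q_0^*Q=\pi(1+\pi Y')\quad\text{with }Y'\in\mathrm{Mat}_h(S).\tag{5}$$
In particular $\det Q\ne0$. Choose $w\in W^\times$ with $\sigma(w)=w\det U$. By (4), the element $\det Q/(w\pi^d)$ of $W(C^\flat)[\frac1p]$ is fixed by $\varphi$, so it lies in $\mathbb Q_p^\times$. This proves (c).

Therefore $Q^*:=\pi Q^{-1}$ lies in $\pi^{-n}\mathrm{Mat}_h(A[\frac1p])$ for some $n\ge0$. By (5),
$$Q^*=Q_0^*-\pi Y'Q^*.$$
This identity allows us to lower $n$ to $0$, and it then shows that $Q^*\equiv Q_0^*\bmod\pi$. So (a) and (b) hold. If $p>2$, then $1+\pi Y'$ is invertible over the local ring $A$, and $Q^*=(1+\pi Y')^{-1}Q_0^*$. This proves (d).

*Step 4: the tensors.* Let $t$ be a Tate tensor. Both $t$ and $\sigma(t)$ are fixed by $\mu$, and so $t=\phi(t)=U(\sigma(t))$. From (4) we get
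$$\varphi(Q(t))=QU\mu(\eta)(\sigma(t))=Q(t).$$
Thus the coordinates of $Q(t)$, which lie in $A[\frac1{p\pi}]\subseteq W(C^\flat)[\frac1p]$, belong to $\mathbb Q_p$.

We now work over $B_{\rm dR}^+$ and its field of fractions. Put $P_2:=P\exp(\pi N)$. As $N\cdot t=0$, we have $P_2(t)=P(t)$. By construction $Q\equiv P_2\bmod\xi^2$, and by (3) the entries of $P_2^{-1}$ lie in $\xi^{-1}B_{\rm dR}^+$. Hence $Q=gP_2$ with $g\in1+\xi\,\mathrm{Mat}_h(B_{\rm dR}^+)$, and
$$Q(t)=g(P(t))\equiv P(t)\pmod{\xi}.$$
Both $Q(t)$ and $P(t)$ have coordinates in $\mathbb Q_p$, so they are equal. This proves (e). $\square$

**3.3. On denominators for $p=2$.** We call a matrix *integral* if its entries lie in $A$.

**3.3.1. Lemma.** *Let $p=2$, and let $Q,Q^*\in\mathrm{Mat}_h(A[\frac12])$ satisfy 3.2 (a) and (b). If $D$ or $D^{\mathrm t}$ is connected, then $Q$ and $Q^*$ are integral.*

*Proof:* We show the following, for any $D$:

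$(*)$ *if $Q^*$ is not integral, then $D$ is not connected and $Q$ is not integral.*

This suffices. Indeed, passing to $D^{\mathrm t}$ replaces $(E,U,P,P^*)$ by $(1-E,(U^{-1})^\top,P^{*\top},P^\top)$, and the pair $(Q^{*\top},Q^\top)$ satisfies 3.2 (a) and (b) for these data. Applying $(*)$ to both $D$ and $D^{\mathrm t}$, we see that if one of $Q$, $Q^*$ is not integral, then neither is, and neither $D$ nor $D^{\mathrm t}$ is connected.

To prove $(*)$, let $n\ge1$ be minimal such that $2^nQ^*$ is integral. By 3.2 (b) and Lemma 2.3.1, the entries of $Q^*$ lie in $A+\pi A[\frac12]$. As $A\cap\pi A[\frac12]=\pi A$, the reduction of $2^nQ^*$ modulo $2$ has the form $\pi Y$ with $0\ne Y\in\mathrm{Mat}_h(O^\flat)$.

From 3.2 (a) we get $U\mu(\eta)\varphi(Q^*)=\eta Q^*$. We multiply by $2^n$, reduce modulo $2$, and cancel $\eta\pi$. This gives
$$Y=U\mu(\eta)\varphi(Y)\quad\text{over }O^\flat.$$
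The least valuation $\nu$ of an entry of $Y$ therefore satisfies $\nu\ge2\nu$, so $\nu=0$. Thus the image $\bar Y\in\mathrm{Mat}_h(k)$ of $Y$ is non-zero, and its columns are vectors of $M/2M$ fixed by $\phi$.

Let $D^{\text{ét}}$ be the maximal étale quotient of $D$, and let $M^{\text{ét}}\subseteq M$ be its Dieudonné module. As $\phi$ is nilpotent on $(M/M^{\text{ét}})\otimes k$, the columns of $\bar Y$ lie in $M^{\text{ét}}\otimes k$. In particular $D$ is not connected.

Suppose that $Q$ is integral. Reducing $Q\cdot2^nQ^*=2^n\pi$ modulo $2$ gives $QY=0$. By 3.2 (b) we get $\bar P\bar Y=0$, where $\bar P$ is the image of $P$ under $A_{\rm cris}\to A/\pi\to k$. But by 2.2 (i) and (ii), $\bar P$ maps $M^{\text{ét}}\otimes k$ isomorphically onto the subspace $H^1(D^{\text{ét}})\otimes k$ of $H^1(D)\otimes k$. This contradicts $\bar Y\neq 0$ and proves $(*)$. $\square$

**3.3.2. Corollary.** *If $p=2$ and $D$ has property (EC), then the matrices $Q$ and $Q^*$ of Theorem 3.2 are integral.*

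*Proof:* The matrices $E$, $U$, $P$, and $P^*$ are block diagonal for the decomposition $D=D_1\oplus D_2$. The projector $e$ onto the first block is a Tate tensor, so $QeQ^{-1}=PeP^{-1}=e$ by 3.2 (e). Thus $Q$ and $Q^*$ are block diagonal too. Their blocks satisfy 3.2 (a) and (b) for $D_1$ and $D_2$, and Lemma 3.3.1 applies to each. $\square$

## 4. Proof of the Main Theorem

**4.1. Specialization at $\epsilon=0$.** Good projectors exist by Lemma 2.4.1. Let $E$ be any one of them, and let $Q$ and $Q^*$ be as in Theorem 3.2. Both matrices have entries in $A$, by 3.2 (d) or Corollary 3.3.2. Their product $\pi$ is a unit of $W(C^\flat)$, so the constant $c$ of 3.2 (c) lies in $W^\times$.

The matrix $U\mu(\eta)$ has entries in $W(R)$. By (4) and Lemma 2.5.1, so does $Q$. As $\det Q=c\pi^d$, we get
$$Q\in\mathrm{GL}_h\bigl(W(R)[\tfrac1\pi]\bigr).$$

As $\epsilon\notin k=\bar k$, the ring $k[\epsilon]$ is a polynomial ring, and $R$ is integral over it. So the $k$-homomorphism $k[\epsilon]\to k$ with $\epsilon\mapsto0$ extends to $R\to k$. The induced $W$-algebra homomorphism $s:W(R)\to W$ commutes with Frobenius and satisfies
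$$s(\pi)=-1,\qquad s(\eta)=1.$$
Therefore $\rho:=s(Q)$ lies in $\mathrm{GL}_h(W)$. We view it as an isomorphism $M\to H^1(D)\otimes_{\mathbb Z_p}W$.

By 3.2 (e), the identity $Q(t_\alpha)=v_\alpha$ holds over $W(R)[\frac1{p\pi}]$. The coordinates of $t_\alpha$ and $v_\alpha$ lie in $K$, so applying $s$ gives $\rho(t_\alpha)=v_\alpha$ for all $\alpha\in\mathcal J$.

Applying $s$ to (4) gives $\sigma(\rho)=\rho U$, that is, $\rho\circ\sigma_E=(1\otimes\sigma)\circ\rho$. Taking fixed points, we get $\rho(M_E)=H^1(D)$. This proves the Main Theorem. $\square$

**4.2. Example.** For $D=\mu_{p^\infty}$ and suitable bases we have $E=U=1$, $P=\beta$, and $N=\frac12$. Equation (4) reads $\varphi(Q)=\eta Q$. The construction replaces the period $\log[\epsilon]$ by $Q=[\epsilon]-1$, and it gives $\rho=-1$.
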